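Claude

*Autonomous unpublished manuscript*

**Surface tension and fragility of stripe glasses from replica instantons:** Schmalian and Wolynes [1] predicted that a Coulomb-frustrated field freezes into a self-generated glass. Responding to simulations by Grousson *et al.* [2], they estimated the Vogel-Fulcher parameter as $D\sim\sigma_0^2/(dS_c/dT)$, where $\sigma_0$ is the surface tension of entropic droplets and $S_c$ the configurational entropy [3]. For small frustration $Q$ they argued that $\sigma_0\sim Q^{3/4}$ and $D\sim Q^{1/2}$, and they asked for an instanton calculation to test this. The homogeneous replica equations were solved approximately in Ref. [4], and replica instantons were later developed for model free energies [5,6]. The closest work is by Dzero, Schmalian and Wolynes [7], who treated the stripe glass with one scalar overlap, a square-gradient term and a trial wall profile. Meanwhile Geissler and Reichman [8] found no glassy relaxation in simulations and proposed $D\sim Q^{1/3}$.

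Here I derive the instanton functional from the Hamiltonian in two limits with a small parameter. The model is

$$
\mathcal H=\int d^3x\left[\frac{r_0}{2}\varphi^2+\frac12(\nabla\varphi)^2+\frac{u}{4N}(\varphi^2)^2\right]+\frac{Q}{8\pi}\int d^3x\,d^3x'\,\frac{\varphi(\mathbf x)\cdot\varphi(\mathbf x')}{|\mathbf x-\mathbf x'|},\tag{1}
$$

with $N$ components, $r_0<0$ and cutoff $\Lambda$. Let $q_0=Q^{1/4}$, let $l_m=2\pi/q_0$ be the modulation length, and let $\xi$ be the correlation length. The two limits are:

- **(S)** Strong screening: $1\ll N\ll\Lambda/q_0$ and $\ln(\Lambda/q_0)\ll N$, at fixed $r_0,u,\Lambda$. This is the small-$Q$ limit of the screening approximation of Refs. [1,3], taken where that approximation is controlled.
- **(W)** Weak coupling: any fixed $N$, including $N=1$, with $|r_0|/\Lambda\ll q_0\ll|r_0|^{1/2}$. This window is wide when $|r_0|\ll\Lambda^2$.

There are three results. First, at the Kauzmann temperature $T_K$,

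$$
\sigma_0=\gamma\,\frac{NT_K}{l_m^2}\propto Q^{1/2},\qquad
\begin{cases}0.49\le\gamma\le0.57&\text{(S)}\\[2pt] 0.265\le\gamma\le0.308&\text{(W)}.\end{cases}\tag{2}
$$

The bounds allow for every wall profile, including overlaps that depend on the stripe direction. Second, with $\xi_K=\xi(T_K)$,

$$
D\propto\frac{NQ\,\xi_K^3}{\Lambda}\propto
\begin{cases}Q^{1/4}&\text{(S)}\\[2pt] Q^{11/20}&\text{(W)}.\end{cases}\tag{3}
$$

Third, for the strictly local quartic term of Eq. (1), the isotropic liquid on which this theory is built becomes unstable to nematic order before the glass appears. For $N=1$ in limit W, a weak finite-range tail of the quartic term removes the instability and preserves Eqs. (2) and (3).

The functional is obtained by diagrammatic power counting, without rigorous error bounds. The inequalities that follow from it are proved. As in Refs. [5–7], I identify the instanton action with the activation barrier and exclude nucleation of the lamellar crystal.

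I begin with the liquid. Its propagator is $G(k)=1/[\omega(k)+4\xi^{-2}]$, with $\omega=(k-q_0^2/k)^2$. In both limits $q_0\xi\gg1$ will turn out to hold, so $G$ is concentrated on the shell $k=q_0$, with weight $g=q_0^2\xi/8\pi$. The Hartree condition $(1+2/N)uT(g+\Lambda/2\pi^2)=|r_0|-2q_0^2$ gives [4]

$$
\frac{T_0}{T}=1+\frac{\pi q_0^2\xi}{4\Lambda},\tag{4}
$$

where $uT_0\simeq2\pi^2|r_0|/[(1+2/N)\Lambda]$ is independent of $Q$.

For $m$ replicas [9], the action in the screening approximation [1,10] is

$$
\mathcal A=\frac N2\,\mathrm{Tr}\left(\ln G^{-1}+G_0^{-1}G\right)+\mathcal A_H+\frac12\mathrm{Tr}\ln(1+uT\,\Pi).\tag{5}
$$

Here $\Pi_{\alpha\beta}(\mathbf x,\mathbf x')=G_{\alpha\beta}(\mathbf x,\mathbf x')^2$, and the Hartree term $\mathcal A_H$ involves only $G_{\alpha\alpha}(\mathbf x,\mathbf x)$. Write $\mathcal A=m\mathcal A_{\rm liq}+(m-1)\Omega+\dots$ near $m=1$. The value of $\Omega$ per volume in the uniform glass is the configurational entropy density $s_c$. The excess of $\Omega$ on the instanton is the barrier $\Delta F/T$.

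The first term of Eq. (5) can be evaluated without a gradient expansion. The Dyson equation reads $G^{-1}=\omega+M$. The self-energy $M$ is of order $\xi^{-2}$, and it varies on the scale $\xi$ in position and $q_0$ in momentum. On a wave $e^{iq_0\mathbf n\cdot\mathbf x}\psi(\mathbf x)$, with $\mathbf n$ a unit vector, $G^{-1}$ therefore acts as $-4(\mathbf n\cdot\nabla)^2+M(\mathbf x,\mathbf n)$. Diffraction and refraction are smaller by $1/q_0\xi$.

As in quasiclassical superconductivity [11], each straight line is then a separate one-dimensional problem. The measure is $d^3k/(2\pi)^3=(q_0^2/\pi)\langle\cdot\rangle_{\mathbf n}\,dp/2\pi$, where $p=k-q_0$. Replica matrices with equal off-diagonal entries have fixed eigenvectors, so each eigenvalue gives a scalar operator $4[-\partial_s^2+V(s)]$ along the line.

Let $\rho(s)$ be the diagonal of $(-\partial_s^2+V)^{-1}$. Then $\rho=\psi_+\psi_-$, where $\psi_\pm$ are the solutions of $\psi''=V\psi$ that decay at $\pm\infty$ and have unit Wronskian. Thus $\chi=\psi_-'/\psi_-=(\rho'+1)/2\rho$, and $V=\chi'+\chi^2$ becomes the known identity [12]

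$$
V=\frac{1+2\rho\rho''-\rho'^2}{4\rho^2}.
$$

It follows that

$$
\mathrm{tr}\ln(-\partial_s^2+V)-\int V\rho\,ds=\int\frac{1+\rho'^2}{4\rho}\,ds.\tag{6}
$$

Indeed, both sides have the variation $-\int V\delta\rho\,ds$, and both equal $\sqrt V/2$ per unit length for constant $V$.

In the liquid $\rho=\xi/2$, so put $\rho=\xi y/2$. Apart from constants and a mass term that joins $\mathcal A_H$, the first term of Eq. (5) is

$$
a\int d^3x\,\Big\langle\sum_y\frac{1+\frac14\xi^2(\mathbf n\cdot\nabla y)^2}{y}\Big\rangle_{\mathbf n},\qquad a=\frac{Nq_0^2}{4\pi\xi}.\tag{7}
$$

The sum runs over the eigenvalues of $y_{\alpha\beta}(\mathbf x,\mathbf n)$, which is the shell weight of $G_{\alpha\beta}$ in direction $\mathbf n$ in units of $g$.

The off-diagonal entry of $y_{\alpha\beta}$ is the overlap $f(\mathbf x,\mathbf n)=f(\mathbf x,-\mathbf n)$, with $0\le f<1$. The diagonal entry is $1+O(m-1)$. It may be set to 1, because the liquid is stationary at $m=1$. The eigenvalues are then $1-f$, occurring $m-1$ times, and $1+(m-1)f$.

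The last term of Eq. (5) is dominated by momenta of order $q_0$, so it is local on the scale $\xi$. For $c=q/2q_0<1$, the convolution of two shells gives

$$
uT\,\Pi_{\alpha\beta}(\mathbf q)=\frac{\lambda}{c}\,\langle y_{\alpha\beta}(\mathbf n)\,y_{\alpha\beta}(\mathbf n')\rangle_{\mathbf q},\qquad\lambda=\frac{uTq_0\xi^2}{128}.\tag{8}
$$

The average is over the circle of pairs with $q_0(\mathbf n+\mathbf n')=\mathbf q$. For $c>1$ the off-diagonal entries vanish at leading order, since the off-diagonal propagator falls as $\omega^{-2}$ away from the shell.

Define $w=\lambda/(\lambda+c)$ and $X_{\mathbf q}=\langle f(\mathbf n)f(\mathbf n')\rangle_{\mathbf q}$. The eigenvalues of $1+uT\Pi$ are $1+\lambda/c$ times $1-wX_{\mathbf q}$, occurring $m-1$ times, and $1+\lambda/c$ times $1+(m-1)wX_{\mathbf q}$. Collecting the terms linear in $m-1$ gives the instanton functional,

$$
\boxed{\;\Omega[f]=\int d^3x\left\{a\Big\langle\frac{f^2+\frac14\xi^2(\mathbf n\cdot\nabla f)^2}{1-f}\Big\rangle_{\mathbf n}-\int d\mu\;h(X_{\mathbf q})\right\}\;}\tag{9}
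$$

Here $h(X)=-\ln(1-wX)-wX$, and $d\mu=\frac12d^3q/(2\pi)^3$ on the ball $q<2q_0$. Its radial part is $(2q_0^3/\pi^2)c^2dc$.

To estimate the omitted terms, take a skeleton diagram with $E$ screened lines and $L$ closed $\varphi$ loops, whose screened lines carry momenta of order $q$. A loop with $j$ vertices contributes $Nq_0^2q\,(g/q_0^2q)^j$. A screened line contributes $wq_0^2q/Ng^2$, and each of the $E-L+1$ free momenta contributes $q^3$. There are $2E$ vertices, so the diagram has size

$$
q^3\,w^E\left(\frac{q^2}{Nq_0^2}\right)^{E-L}.
$$

The rings summed in Eq. (5) have $E=L$. In limit S, $\lambda\gg1$, so $w=1$ and all other diagrams are smaller by $1/N$, up to logarithms.

In limit W, $\lambda\ll1$. The term $E=1$ is diagonal in replicas. The leading $f$-dependent terms have $E=2$: the ring and its exchange partner, both proportional to $\int G_{\alpha\beta}^4$. Together they give $h(X)=\frac12(1+2/N)(\lambda X/c)^2$. The remaining terms are smaller by $\lambda$, again up to logarithms, in line with the usual counting for the Brazovskii model [13].

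Ladders with total momentum below $1/\xi$ escape this count. They form the fluctuation determinant about the saddle point, which has at most $N^2$ channels. Its relative weight is of order $N^2/a\xi^3=4\pi N/(q_0\xi)^2$, which is small in both limits. Stability of the saddle is examined below.

The configurational entropy follows from uniform isotropic $f$. The integrand of Eq. (9) is then

$$
U(f)=\frac{af^2}{1-f}-\int d\mu\,h(f^2)=b\left[\frac{\theta f^2}{1-f}-\Phi(f)\right],\qquad\theta=\frac ab.\tag{10}
$$

A minimum with $f>0$ appears at the temperature $T_A$ where $\theta$ falls to $\theta_A=\max_f(1-f)^2\Phi'/[f(2-f)]$. The value of $U$ at this minimum is $s_c$. It vanishes at $\theta_K=\max_f(1-f)\Phi/f^2$. With $f_A$ and $f_K$ the maximizers, one finds:

| | S | W |
|---|---|---|
| $\Phi(f)$ | $-\ln(1-f^2)-f^2$ | $f^4$ |
| $b$ | $2q_0^3/3\pi^2$ | $(1+2/N)q_0^3\lambda^2/\pi^2$ |
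| $\theta$ | $3\pi N/(8q_0\xi)$ | $4096\pi N^2/[(N+2)(uT)^2q_0^3\xi^5]$ |
| $f_A,\ \theta_A$ | $0.678,\ 0.1335$ | $0.543,\ 0.169$ |
| $f_K,\ \theta_K$ | $0.797,\ 0.1193$ | $2/3,\ 4/27$ |
| $q_0\xi_K$ | $9.9\,N$ | $7.8\,(q_0/uT)^{2/5}$ for $N=1$ |

These values confirm that $q_0\xi\gg1$ and $q_0^2\xi\ll\Lambda$ in both limits. They also give $\lambda\sim N^2uT/q_0\gg1$ in S and $\lambda\sim(uT/q_0)^{1/5}\ll1$ in W.

The uniform potential in S has the form found in Ref. [4], and the quartic form in W is the four-spin structure noted in Ref. [8]. As a check, S gives the peak Debye-Waller exponent $-\ln[1-(1-f_A)^2]=0.11$ at $T_A$. The numerical solution published in Ref. [1] gave 0.12 and 0.13.

By Eq. (4), $\theta$ depends on temperature essentially through $\xi$, as $\theta\propto\xi^{-\kappa}$ with $\kappa=1$ in S and $\kappa=5$ in W. At $T_K$ one has $ds_c/d\ln\theta=af_K^2/(1-f_K)$ and $d\ln\xi/d\ln T=-4\Lambda/\pi q_0^2\xi_K$. The configurational heat capacity per volume is therefore

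$$
C=T\frac{ds_c}{dT}\Big|_{T_K}=\frac{\kappa f_K^2}{\pi^2(1-f_K)}\,\frac{N\Lambda}{\xi_K^2}.\tag{11}
$$

This scales as $Q^{1/2}$ in S and $Q^{3/10}$ in W. The faster decrease assumed in Ref. [3] does not survive as $Q\to0$, because $T_A-T_K$ itself shrinks as $Q^{1/4}$.

I turn to the surface tension. At $T_K$ the potential obeys $U\ge0$, with zeros at $0$ and $f_K$. The ratio $\sigma_0/T_K$ is the infimum of $\Omega$ per unit area over profiles that run from $f=0$ at $z=-\infty$ to $f=f_K$ at $z=+\infty$. The profiles may depend arbitrarily on $\mathbf n$, and periodically on the transverse coordinates.

For a lower bound, note that $\mathbf n$ and $\mathbf n'$ have the same distribution on each circle. Hence $X_{\mathbf q}\le\langle f^2\rangle_{\mathbf q}$ by the Cauchy-Schwarz inequality. Since $h$ is increasing and convex, Jensen's inequality gives $h(X_{\mathbf q})\le\langle h(f^2)\rangle_{\mathbf q}$. Averaging over the direction of $\mathbf q$ makes $\mathbf n$ uniform on the sphere, so

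$$
\Omega[f]\ge\int d^3x\,\Big\langle\frac{a\xi^2(\mathbf n\cdot\nabla f)^2}{4(1-f)}+U(f)\Big\rangle_{\mathbf n}.\tag{12}
$$

Equality holds when $f$ is independent of $\mathbf n$. In particular, each local minimum of $U$ is also stable against anisotropic changes of the overlap.

Now define

$$
J(f)=\int_0^f\sqrt{\frac{U(f')}{a(1-f')}}\,df',\qquad I=J(f_K).
$$

By the inequality between arithmetic and geometric means, the bracket in Eq. (12) is at least $a\xi\,|\mathbf n\cdot\nabla J(f)|$. For each $\mathbf n$, the integral of $\mathbf n\cdot\nabla J$ per unit area is $n_zI$. Since $\langle|n_z|\rangle=1/2$, this proves $\sigma_0/T_K\ge a\xi I/2$.

For an upper bound, take $f=f(z)$ independent of $\mathbf n$. Since $\langle n_z^2\rangle=1/3$, the profile satisfying $a\xi^2f'^2/[12(1-f)]=U(f)$ costs $a\xi I/\sqrt3$. The correlation length cancels in $a\xi=\pi N/l_m^2$, leaving

$$
\frac{\pi I}{2}\le\gamma\le\frac{\pi I}{\sqrt3}.\tag{13}
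$$

The two bounds differ by only 15.5%, and the proof applies at any $\lambda$. A scalar overlap is never the exact solution, because the Euler-Lagrange equation contains $n_z^2f''$.

In W the potential factorizes as $U/a=f^2(1-3f/2)^2(1+3f)/(1-f)$. The substitution $1+3f=s^2$ gives

$$
I=\frac13\int_1^{\sqrt3}\Big(s^4+3-\frac{12}{4-s^2}\Big)ds=\frac{8\sqrt3}{5}-\frac{16}{15}-\ln\frac{7+4\sqrt3}{3}=0.1693.
$$

In S, Simpson's rule applied to the defining integral gives $I\simeq0.31$. This establishes Eq. (2).

The exponent differs from the $3/4$ of Ref. [3] because the frozen amplitude is set by thermal fluctuations. In S it is $\varphi_0^2\sim Tg\propto Q^{1/4}$, whereas Ref. [3] used the mean-field value $Q^{1/2}$.

The fragility now follows by rescaling. With lengths in units of $\xi$, Eq. (9) is $a\xi^3$ times a functional whose only parameter is $\theta$. Throughout $T_K<T<T_A$, therefore,

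$$
\frac{\Delta F}{T}=\frac{N(q_0\xi)^2}{4\pi}\,\mathcal B(\theta),\qquad\frac{T-T_K}{T_K}=\frac{\pi q_0^2(\xi_K-\xi)}{4\Lambda},\tag{14}
$$

with one function $\mathcal B$ for each limit. The ratio $\xi/\xi_K$ depends only on $t=(T-T_K)/(T_A-T_K)$. The running Vogel-Fulcher parameter $D=(T-T_K)\Delta F/TT_K$ is thus

$$
D=\frac{NQ\,\xi_K^3}{\Lambda}\,\mathcal D(t),\tag{15}
$$

where $\mathcal D$ contains no parameter of the model. A Vogel-Fulcher fit over any fixed range of $t$ inherits this prefactor. Inserting $\xi_K\propto Q^{-1/4}$ in S and $\xi_K\propto Q^{-3/20}$ in W gives Eq. (3).

This scaling survives replica symmetry breaking in the droplet wall, which was found in Ref. [6]. Hierarchical matrices also have fixed eigenvectors, so Eq. (7) still applies and only $\mathcal B$ changes.

Near $T_K$ the wall is thin compared with the droplet radius $R$. Maximizing $4\pi R^2\sigma_0/T-\frac{4\pi}{3}R^3s_c$ gives the inverse-square law familiar from such instantons [5,6], with its amplitude now determined:

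$$
\frac{\Delta F}{T}=\Big(\frac{B\,T_K}{T-T_K}\Big)^2,\qquad B\,C\,l_m^3=\sqrt{\frac{16\pi}{3}}\,(\gamma N)^{3/2}.\tag{16}
$$

For the scalar model in W, $0.56\le BCl_m^3\le0.70$.

A strict Vogel-Fulcher divergence requires the wetting renormalization of Ref. [14], which lies beyond the saddle point. If wetting starts at the wall thickness $\xi$, it gives $D\propto\sigma_0^2\xi/(T^2C)$ and reproduces Eq. (3). Starting it at the lattice scale, as in Ref. [1], would return $Q^{1/2}$ in S, but the wall has no structure on that scale.

It remains to ask whether the isotropic liquid is stable. Set $m=1$ and $y=1+\delta(\mathbf n)$, where $\delta$ is a spherical harmonic of even degree $l\ge2$. The Hartree term is unchanged. Let $\Gamma_l\langle\delta^2\rangle$ be the second-order change of the action per volume. Equation (7) contributes $a$ to $\Gamma_l$.

Consider first large $N$, at any $\lambda$. On the circle in Eq. (8), $\mathbf n\cdot\hat{\mathbf q}=c$ and $\mathbf n\cdot\mathbf n'=2c^2-1$. The addition theorem gives $\langle\delta\rangle_{\mathbf q}=P_l(c)\delta(\hat{\mathbf q})$, with $P_l$ the Legendre polynomial. It also shows that $\langle\delta\delta'\rangle_{\mathbf q}$ averages over $\hat{\mathbf q}$ to $P_l(2c^2-1)\langle\delta^2\rangle$. For $c>1$, $\Pi$ is linear in $\delta$, so by concavity of the logarithm that region can only lower $\Gamma_l$. Hence

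$$
\Gamma_l\le a+\int d\mu\,\big[w\,P_l(2c^2-1)-2w^2P_l(c)^2\big].\tag{17}
$$

Suppose that a glass solution $U'(f)=0$ with $f>0$ exists, and take $l=2$. The three terms are bounded as follows.

1. Stationarity and $w\le1$ give
$$
a=\frac{2f^2(1-f)^2}{2-f}\int\frac{w^2\,d\mu}{1-wf^2}\le\frac{2f^2(1-f)}{(2-f)(1+f)}\int w^2d\mu<0.134\int w^2d\mu .
$$

2. Put $\zeta=2c^2-1$ and use $cw=\lambda(1-w)$. Two integrations by parts give
$$
\int_0^1c^2wP_2(\zeta)\,dc=-\frac\lambda4\int_{-1}^1wP_2\,d\zeta=-\frac{\lambda}{32}\int_{-1}^1(1-\zeta^2)^2\frac{d^2w}{d\zeta^2}\,d\zeta\le0,
$$
because $w$ is convex in $\zeta$.

3. The mean of $P_2^2$ over any interval $[c_0,1]$ exceeds $0.12$. This holds because $\int_{1/\sqrt3}^1P_2^2\,dc=\frac15-\frac{2}{15\sqrt3}>0.12$ and $P_2^2$ increases beyond $1/\sqrt3$. The weight $c^2w^2$ increases with $c$, so it is a positive mixture of indicators of such intervals. Therefore $\int w^2P_2^2\,d\mu\ge0.12\int w^2d\mu$.

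Adding the three bounds gives $\Gamma_2<-0.10\int w^2d\mu<0$. The liquid is unstable whenever the glass solution exists. In limit S, Eq. (17) reads $\Gamma_2\le b(\theta-23/35)$, so the instability sets in far above $T_A$.

In limit W the interaction term is $-b\int G^4d^3x$, normalized by the isotropic value of the integral. Here $G(\mathbf x)=g[j_0(q_0x)+i^lj_l(q_0x)\delta(\hat{\mathbf x})]$, with $j_l$ the spherical Bessel functions. Using $\int_0^\infty x^2j_0^2j_l^2\,dx=\pi/[4(2l+1)]$ gives

$$
\Gamma_l=b\Big(\theta-\frac{6}{2l+1}\Big).\tag{18}
$$

The scalar liquid thus has a spinodal at $\theta=6/5$, where $\xi$ is only $0.68$ of its value at $T_A$. A nematic solution of the screening equations was found in two dimensions by Barci, Mendoza-Coto and Stariolo [15]. Equations (17) and (18) show that in three dimensions this instability preempts the glass.

At weak coupling the instability is special to a contact interaction. For $N=1$, add to $\mathcal H$ the term

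$$
\frac{\epsilon u}{4}\int d^3x\,d^3x'\,v(\mathbf x-\mathbf x')\,\varphi^2(\mathbf x)\,\varphi^2(\mathbf x'),
$$

where $v\ge0$ is isotropic, has unit integral, and has a range of order $l_m$. Its exchange contribution $\frac12\epsilon uT\int vG^2d^3x$ is diagonal in replicas and adds to $\Gamma_l$ the positive amount

$$
\frac{\epsilon\lambda q_0^3}{\pi^2}\int d^3x\,v(\mathbf x)\,j_l^2(q_0x).
$$

This is of first order in $\lambda$, while $b$ is of second order. For $\theta\ge\theta_K=4/27$, Eq. (18) is negative only when $l\le18$. Any fixed small $\epsilon$ therefore stabilizes every mode as $\lambda\to0$. Spatial modulation of $\delta$ only adds the positive gradient term of Eq. (7). The functional (9) changes by a relative amount $O(\epsilon)$, so Eqs. (2), (3) and (16) describe a locally stable, disorder-free scalar glass former.

In summary, at small $Q$ the isotropic theory of Refs. [1,3] gives $\sigma_0\propto Q^{1/2}$ and $D\propto Q^{1/4}$, on a branch that is physical only if nematic order is restrained. The weak-coupling model with a finite-range tail has a locally stable glass with $D\propto Q^{11/20}$. That exponent is close to the $1/2$ fitted in Ref. [2], but those hard-spin simulations lie outside both limits. The calculation does not settle the case $N=1$, $Q\to0$, nor whether lamellae nucleate before the glass relaxes.

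Equation (16) also answers the suggestion in Ref. [3] that kinetic and thermodynamic fragility decouple in stripe glasses. The kinetic fragility $1/B$ is proportional to the configurational heat capacity of one modulation cell, with a coefficient that is independent of $Q$ in each limit. This parallels the relation of Xia and Wolynes for molecular liquids [16], with the cell $l_m^3$ in place of the molecular bead.
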